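\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}/\mathcal{F}}
\newcommand{\IF}{\mathcal{I}/\mathcal{F}}
\newcommand{\II}{\mathcal{I}/\mathcal{I}}

\title{Record graphs of stationary processes: a proof by words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an integer-valued process with stationary increments, and join each
time to the first later time at which the process is at least as high.
Roy Choudhury showed that this record graph has a phase transition at mean
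zero, and found its distribution in each phase for random walks that are
skip-free to the left. We give a short, self-contained proof of these results.
In the skip-free case the graph is built by a stack, so a given finite piece
of it occurs exactly when the increments spell a given word. The three
distributions follow by multiplying the probabilities of the letters.
\end{abstract}

\section{Introduction}

Consider a stationary sequence $X=(X_n)_{n\in\Z}$ of integer-valued random
variables whose mean $m\in[-\infty,\infty]$ exists. Define $(S_n)_{n\in\Z}$ by
$S_0=0$ and $S_{n+1}-S_n=X_n$. The \emph{record} of $i\in\Z$ is
\[
  R(i)=\min\{n>i: S_n\ge S_i\}.
\]
If there is no such $n$, we call $i$ an \emph{orphan} and put $R(i)=i$. The
\emph{record graph} has vertex set $\Z$ and an edge from $i$ to $R(i)$ whenever
$i$ is not an orphan. Write $[T,0]$ for the component of $0$, rooted at $0$.
We are concerned with two questions from the thesis \cite{RC}:
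\begin{enumerate}
  \item How does the shape of the record graph depend on $m$?
  \item What is the law of $[T,0]$ when $X$ is i.i.d.\ with values in
        $\{-1,0,1,\dots\}$?
\end{enumerate}

For ergodic $X$, the components are finite if $m<0$. The graph is a two-ended
tree if $m>0$, and a tree with one or two ends if $m=0$
(Theorem~\ref{thm:phase}). In the setting of the second question, $[T,0]$ is a
Typically rooted Galton-Watson Tree if $m<0$, an Eternal Galton-Watson Tree if
$m=0$ (Theorem~\ref{thm:nonpos}), and a unimodularised bi-variate Eternal
Kesten Tree if $m>0$ (Theorem~\ref{thm:pos}).

These theorems are due to Roy Choudhury \cite{RC}; see also Baccelli and
Roy Choudhury \cite{BRC}, where infinite means are allowed. The original proofs
use the foil classification theorem of \cite{BHK} and treat the three laws
separately. They rely on the joint law of the ladder height and the last jump,
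excursion decompositions, a Doob transform, the Chung-Fuchs theorem, and the
results of \cite{BHK} that characterize Eternal Galton-Watson Trees and
decompose two-ended trees. None of these is needed here. Instead of exploring
the tree from $0$ up to random times, we fix a finite piece of tree together
with the place of $0$ in it. This fixes the interval of $\Z$ that the piece
occupies, and the increments on that interval.

The ingredients have the following origins. The coding of finite trees by
{\L}ukasiewicz words is classical \cite{BK,LG}. Our stack is the usual
evaluation of a postfix expression, or the last-in-first-out queue of
\cite{LGLJ}. Counting fringe subtrees as substrings of the degree sequence is
standard for conditioned Galton-Watson trees \cite{J}, and the cancellation of
a size bias against a uniform rank is familiar from \cite{LPP}. The tree
obtained at $m=0$ is the invariant sin-tree of Aldous \cite{A}; for the
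invariance of such trees under depth-first shifts, see \cite{LL,BW}.
From \cite{RC} we keep the description of descendants in
Lemma~\ref{lem:desc}, the offspring count in Lemma~\ref{lem:stack}(b), and the
idea of comparing $m$ with the density of orphans; all are proved below. Our
contribution is to obtain the three laws, with their order and marks, from the
single deterministic Lemma~\ref{lem:word}, and to replace the foil
classification by two short mass transports.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:map}
contains the deterministic lemmas. Sections~\ref{sec:phase} and~\ref{sec:law}
answer the two questions. Section~\ref{sec:rep} shows that the representation
theorem of \cite{RC} follows from Lemma~\ref{lem:word} as well. The
vertex-shift probabilities studied in \cite{RC} are not considered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Family Trees}

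A \emph{Family Tree} is a locally finite directed tree in which each vertex has
at most one outgoing edge, leading to its \emph{parent}. It is \emph{eternal}
if every vertex has a parent. We write $d(u)$ for the number of children of
$u$, $d_n(u)$ for the number of its descendants of order $n$, and $D(u)$ for
the tree formed by $u$ and all its descendants.

All trees are \emph{ordered}: the children of each vertex are totally ordered.
In the record graph they are ordered as integers. In the \emph{depth-first
order}, each vertex comes after its descendants, and all of $D(u)$ comes before
all of $D(v)$ whenever $u<v$ are siblings. The letter $\tau$ denotes a finite
ordered tree rooted at its top vertex, and $|\tau|$ is its number of vertices.

Two vertices $i,j$ of the record graph are in the same \emph{foil} if
$R^n(i)=R^n(j)$ for some $n$. Following \cite{BHK}, a component is of class
\begin{itemize}
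  \item $\FF$ if it is finite;
  \item $\IF$ if it is a bi-infinite directed path with a finite tree attached
        to each vertex (so it has two ends), and all its foils are finite;
  \item $\II$ if it is eternal, every $D(u)$ is finite (so it has one end),
        and all its foils are infinite.
\end{itemize}

\subsection{Standard tools}

A random rooted tree $[\mathbf T,\mathbf o]$ is \emph{unimodular} if
$\E\sum_u g(\mathbf T,\mathbf o,u)=\E\sum_u g(\mathbf T,u,\mathbf o)$ for all
measurable isomorphism-invariant $g\ge0$. If $g(i,j)\ge 0$ is a
shift-covariant function of the stationary sequence $X$, then
$\E g(0,j)=\E g(-j,0)$. Summing over $j$ gives the \emph{mass transport
principle}
\begin{equation}\label{eq:mtp}
  \E\sum_{j\in\Z} g(0,j)=\E\sum_{j\in\Z} g(j,0).
\end{equation}
In particular, $[T,0]$ is unimodular.

We use two textbook theorems. The first is Birkhoff's: if $X$ is ergodic, then
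a.s.\ $S_n/n\to m$ as $n\to\pm\infty$, and a shift-covariant set $A\subset\Z$
has density $\P[0\in A]$ in both directions. Note also that $A$ is a.s.\ empty
if $\P[0\in A]=0$. The second is the extinction criterion: if $\pi(0)>0$, the
Galton-Watson tree $GW(\pi)$ with offspring law $\pi$ is a.s.\ finite if and
only if the mean of $\pi$ is at most $1$.

\section{Record map}\label{sec:map}

In this section $X$ is a deterministic sequence of integers, and intervals are
intervals of $\Z$. Put
\[
  M_n=\sup_{k\le n}S_k,\qquad B=\{i\in\Z: S_i=M_i\},\qquad
  t(i)=\max\{-1,\,S_i-M_{i-1}\}.
\]
The number $t(i)$ is the \emph{type} of $i$ defined in \cite{RC}. It equals
$-1$ exactly when $i\notin B$.

\subsection{Properties of the record map}

\begin{lemma}\label{lem:desc}
An integer $j\le i$ belongs to $D(i)$ if and only if $S_k\le S_i$ for all
$k\in[j,i]$. Thus $D(i)$ is an interval with right endpoint $i$, and it is
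infinite if and only if $i\in B$. If $a\in B$ is not an orphan, then $R(a)$ is
the next point of $B$.
\end{lemma}

\begin{proof}
The maximum of $S$ on $[j,R(j)]$ is attained at $R(j)$. Following the path from
$j$ to $i$ gives the direct implication. Conversely, if $j<i$ satisfies the
condition, then $j<R(j)\le i$ and $R(j)$ satisfies it too, so the iterates of
$j$ reach $i$. The last assertion holds because $S_k<S_a=M_a\le S_{R(a)}$ for
$a<k<R(a)$.
\end{proof}

If $a<i$ are consecutive points of $B$, then $R(a)=i$ and
$D(i)\setminus D(a)=(a,i]$. The finite tree induced on $(a,i]$ is the
\emph{bush} of $i$, and its \emph{mark} is $t(i)$. Since descendant trees are
intervals ending at their top vertex, the order of $\Z$ is the depth-first
order on every bush and on every finite $D(i)$.

\subsection{Relation between offspring count and increment}

For the rest of this section, assume that $X_n\ge-1$ for all $n$. The
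\emph{letter} at $i$ is $\xi_i=X_{i-1}+1\ge0$. The \emph{stack} $Q_n$ is the
set of $j\le n$ that have no parent in $(j,n]$, with the largest element $n$ on
top.

\begin{lemma}\label{lem:stack}
\begin{enumerate}
  \item[(a)] The children of $i$ are the top $\xi_i$ elements of $Q_{i-1}$, or
  all its elements if there are fewer. Removing them and putting $i$ on top
  gives $Q_i$.
  \item[(b)] We have $i\in B$ if and only if $Q_i=\{i\}$. In that case
  $\xi_i=d(i)+t(i)$, and otherwise $\xi_i=d(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $Q_{i-1}$ are the times at which the backward sequence
$S_{i-1},S_{i-2},\dots$ exceeds all its earlier terms. This sequence rises by
at most $1$ per step. Hence their heights, from the top of the stack, are
$S_{i-1},S_{i-1}+1,\dots$, and $|Q_{i-1}|=M_{i-1}-S_{i-1}+1\le\infty$. The
children of $i$ are those of height at most $S_i=S_{i-1}+\xi_i-1$, which proves
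(a). Part (b) follows from (a) and $S_i-M_{i-1}=\xi_i-|Q_{i-1}|$.
\end{proof}

\subsection{Relation between subtrees and words}

Let the children of the root of $\tau$ have descendant trees
$\tau_1,\dots,\tau_k$, in increasing order, where $k\ge0$. For $h\ge0$, define
two words of length $|\tau|$ by concatenation:
\[
  \omega(\tau)=\omega(\tau_1)\cdots\omega(\tau_k)\,(k),\qquad
  \omega(\tau,h)=\omega(\tau_1)\cdots\omega(\tau_k)\,(k+1+h).
\]
Thus $\omega(\tau)$ lists the offspring counts of $\tau$ in depth-first order.
A word \emph{occupies} $(a,i]$ if it equals $\xi_{a+1}\cdots\xi_i$.

\begin{lemma}\label{lem:word}
Let $i-a=|\tau|$ and $h\ge 0$.
\begin{enumerate}
  \item[(a)] $D(i)$ is a copy of $\tau$ if and only if $\omega(\tau)$ occupies
  $(a,i]$.
  \item[(b)] If $\omega(\tau,h)$ occupies $(a,i]$, then $R(a)=i$.
  \item[(c)] The integers $a,i$ are consecutive points of $B$, and the bush of
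  $i$ is a copy of $\tau$ with mark $h$, if and only if $a\in B$ and
  $\omega(\tau,h)$ occupies $(a,i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The direct implications in (a) and (c) follow by applying
Lemma~\ref{lem:stack}(b) to each vertex of $(a,i]$. In (c), the vertex $i$ has
the child $a$ in addition to its $k$ children in the bush.

Next we show by induction on $|\tau|$ that, if $\omega(\tau)$ occupies $(a,i]$,
then $D(i)$ is a copy of $\tau$ and $Q_i=Q_a\cup\{i\}$. By the induction
hypothesis, reading $\omega(\tau_1)\cdots\omega(\tau_k)$ gives
\begin{equation}\label{eq:stack}
  Q_{i-1}=Q_a\cup\{j_1,\dots,j_k\},\qquad a<j_1<\dots<j_k,
\end{equation}
where $D(j_r)$ is a copy of $\tau_r$. The last letter $k$ makes
$j_1,\dots,j_k$ the children of $i$. This completes the induction and proves
(a).

If $\omega(\tau,h)$ occupies $(a,i]$, then \eqref{eq:stack} still holds. The
last letter is now at least $k+1$, so $i$ also takes the top element $a$ of
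$Q_a$ as a child. This proves (b). If moreover $a\in B$, then $Q_a=\{a\}$, so
the children of $i$ are exactly $a,j_1,\dots,j_k$. Hence $i$ is the next point
of $B$, its bush is a copy of $\tau$, and $t(i)=\xi_i-d(i)=h$.
\end{proof}

\section{Phase transition for stationary and ergodic increments}
\label{sec:phase}

No skip-free assumption is made in this section.

\begin{theorem}[Phase transition]\label{thm:phase}
Let $X$ be stationary, ergodic and integer-valued, with mean
$m\in[-\infty,\infty]$, and let $q=\P[0\in B]$.
\begin{enumerate}
  \item If $m<0$, then a.s.\ all components of the record graph are of class
  $\FF$.
  \item If $m\ge0$, then the record graph is a.s.\ connected. It is a.s.\ of
  class $\IF$, with bi-infinite path $B$, if $q>0$. It is a.s.\ of class $\II$
  if $q=0$.
  \item If $m>0$, then $q>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(1)} As $n\to+\infty$ we have $S_n\to-\infty$, so each vertex has
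finitely many ancestors. Each component is therefore $D(i)$ for some orphan
$i$. As $n\to-\infty$ we have $S_n\to+\infty$, so $D(i)$ is finite by
Lemma~\ref{lem:desc}.

\emph{(2)} Suppose that the orphans have density $\rho>0$, and let
$n_1<n_2<\cdots$ be the positive ones. Then $S_{n_{k+1}}\le S_{n_k}-1$ and
$k/n_k\to\rho$, which gives the contradiction
$m=\lim S_{n_k}/n_k\le-\rho<0$. So a.s.\ there is no orphan. The interval
$D(R(i))$ then contains both $i$ and $i+1$ for every $i$, and the graph is
connected.

Let $q>0$. Then $B$ is unbounded in both directions. By Lemma~\ref{lem:desc},
it is a bi-infinite directed path, and the finite bushes partition $\Z$. Every
vertex has an ancestor in $B$, and $R$ is a bijection of $B$, so each foil
contains exactly one point of $B$. Send unit mass from each vertex to the point
of $B$ in its foil. By \eqref{eq:mtp},
$\E[\,|\mathrm{foil}(0)|;\,0\in B]=1$, so a.s.\ all foils are finite.

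Let $q=0$. Then a.s.\ every $D(i)$ is finite, so $\P[d_n(0)>0]\to0$. The foil
of $0$ has at least $d_n(R^n(0))$ elements. Fix $K$, and send unit mass from
$i$ to $R^n(i)$ when $d_n(R^n(i))\le K$. By \eqref{eq:mtp},
\[
  \P[\,|\mathrm{foil}(0)|\le K]\le\P[d_n(R^n(0))\le K]
  =\E[d_n(0);\,d_n(0)\le K]\le K\,\P[d_n(0)>0].
\]
Letting $n\to\infty$ shows that a.s.\ all foils are infinite.

\emph{(3)} As $n\to-\infty$ we have $S_n\to-\infty$, so $S$ attains its maximum
over $(-\infty,0]$. Any time at which it does so belongs to $B$. Thus $B$ is
a.s.\ non-empty, and $q>0$.
\end{proof}

\section{Distribution of the record graph in the three phases}\label{sec:law}

In this section $X$ is i.i.d.\ with values in $\{-1,0,1,\dots\}$, and
$\P[X_0=-1]>0$. The letters are then i.i.d.; their law $\pi$ has mean
$\mu=m+1$. By Lemma~\ref{lem:word}(a),
\begin{equation}\label{eq:p}
  \P[D(i)\text{ is a copy of }\tau]=p(\tau):=\prod_{u\in\tau}\pi(d(u))
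  =\P[GW(\pi)=\tau].
\end{equation}
Summing over $\tau$, and then splitting the sum according to the degree of the
root, we get
\begin{equation}\label{eq:c}
  c:=\P[0\notin B]=\sum_\tau p(\tau),\qquad c=\sum_{k\ge0}\pi(k)c^k .
\end{equation}
So $c>0$ is the extinction probability of $GW(\pi)$, and $c=1$ if and only if
$m\le0$. The event $0\notin B$ says that some sum $X_{-1}+\dots+X_{-n}$ equals
$-1$. Hence $c$ is also the probability that $(S_n)_{n\ge0}$ hits $-1$, which
is its definition in \cite{RC}.

\subsection{Negative and zero mean}

For $\mu\le1$, build a rooted tree upwards from its root, all choices being
independent. The current top vertex receives a parent with probability $\mu$;
otherwise the ancestral line stops. This parent has $k$ children with
probability $k\pi(k)/\mu$, and the previous top vertex has a uniform rank among
them. The root, and all children off the ancestral line, are given independent
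$GW(\pi)$ descendant trees. The result is the \emph{Typically rooted
Galton-Watson Tree} $TGWT(\pi)$ if $\mu<1$, and the \emph{Eternal Galton-Watson
Tree} $EGWT(\pi)$ if $\mu=1$.

\begin{theorem}\label{thm:nonpos}
If $m<0$, the ordered tree $[T,0]$ has law $TGWT(\pi)$. If $m=0$, it has law
$EGWT(\pi)$ and is of class $\II$.
\end{theorem}

\begin{proof}
Since $c=1$, all descendant trees are a.s.\ finite, both in $T$ and in the tree
just built. For $m=0$, Theorem~\ref{thm:phase} with $q=0$ gives the class.

Let $v$ be a vertex of $\tau$ at depth $n\ge0$. Let $E(\tau,v)$ be the event
that the root has an $n$-th ancestor (itself if $n=0$) whose descendant tree is
a copy of $\tau$, with the root in the place of $v$. Any two of these events
are nested or disjoint. They generate the $\sigma$-field on rooted trees with
finite descendant trees, because such a tree is the increasing union of the
descendant trees along the ancestral line of its root. So it suffices to show
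that both laws give $E(\tau,v)$ the probability $p(\tau)$.

Let $r$ be the number of vertices of $\tau$ after $v$ in depth-first order.
Then $[T,0]\in E(\tau,v)$ if and only if $D(r)$ is a copy of $\tau$. This has
probability $p(\tau)$ by \eqref{eq:p}.

In the tree built above, an ancestor of $v$ with $k$ children contributes the
factor $\mu\cdot\frac{k\pi(k)}{\mu}\cdot\frac1k=\pi(k)$. Every other vertex $u$
of $\tau$ contributes $\pi(d(u))$. The product is again $p(\tau)$.
\end{proof}

\begin{remark}
Whether $r$ is an orphan depends only on the letters after $r$. So for $m<0$,
$[T,0]$ equals $(\tau,v)$ with probability $p(\tau)\,\P[0\text{ is an orphan}]$,
whatever $v$ is. That is, $[T,0]$ is $GW(\pi)$ biased by its size and re-rooted
uniformly.
\end{remark}

\subsection{Positive mean}

Let $0<m\le\infty$. By \eqref{eq:c}, $\tilde\pi(k)=c^{k-1}\pi(k)$ is a
probability distribution on $\{0,1,\dots\}$. Define a random marked tree
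$\mathbf b$ as follows. Its root has $k$ children and mark $h$ with probability
\begin{equation}\label{eq:kh}
  \P[X_0=k+h]\,c^k,\qquad k,h\ge0 .
\end{equation}
Given $(k,h)$, the children have independent $GW(\tilde\pi)$ descendant trees.
All vertices other than the root have mark $-1$. In particular, the root has
offspring law $\bar\pi(k)=\P[X_0\ge k]c^k$.

Take i.i.d.\ copies $(\mathbf b_j)_{j\in\Z}$ of $\mathbf b$, with roots
$\mathbf o_j$, and make $\mathbf o_j$ the smallest child of $\mathbf o_{j+1}$
for every $j$. The resulting tree $[\mathbf T',\mathbf o_0]$ is the marked
ordered \emph{bi-variate Eternal Kesten Tree} $MEKT(\bar\pi,\tilde\pi)$ of
\cite{RC}. Its \emph{unimodularised} version has law
\begin{equation}\label{eq:sigma}
  \sigma[A]=\frac1{\E|\mathbf b_0|}\,
  \E\sum_{v\in\mathbf b_0}\mathbf 1_A([\mathbf T',v]).
\end{equation}

\begin{theorem}\label{thm:pos}
Let $m>0$. Then \eqref{eq:kh} is a probability distribution and
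$\E|\mathbf b|=1/(1-c)<\infty$. The ordered tree $[T,0]$, marked by the types,
has law $\sigma$. Conditioned on $0\in B$, it has law
$MEKT(\bar\pi,\tilde\pi)$.
\end{theorem}

\begin{proof}
For $\beta=(\tau,h)$, with subtrees $\tau_1,\dots,\tau_k$ below the root, the
probability that $\omega(\beta)$ occupies a given interval of length
$|\beta|:=|\tau|$ is
\begin{equation}\label{eq:W}
  W(\beta)=\pi(k+1+h)\prod_{r=1}^k p(\tau_r)
  =\P[X_0=k+h]\,c^k\prod_{r=1}^k\frac{p(\tau_r)}{c}.
\end{equation}

By Theorem~\ref{thm:phase}, the marked bushes of $T$ form a two-sided sequence
$(\mathbf t_j)_{j\in\Z}$, which we index so that $0\in\mathbf t_0$. Fix marked
trees $\beta_{-n},\dots,\beta_n$ and a vertex $v$ of $\beta_0$. Let
$\ell\in[1,|\beta_0|]$ be the depth-first rank of $v$, and put
$a=-|\beta_{-n}|-\dots-|\beta_{-1}|-\ell$. By Lemma~\ref{lem:word}(c), applied
to one bush after another, the event
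\[
  \{\mathbf t_j=\beta_j\text{ for }|j|\le n,\text{ and $0$ is in the place of }v\}
\]
occurs if and only if $a\in B$ and $\omega(\beta_{-n})\cdots\omega(\beta_n)$
occupies the interval starting at $a+1$. The integer $a$ is deterministic, and
$\{a\in B\}$ depends only on the letters at positions up to $a$. The
probability of this event is therefore
\begin{equation}\label{eq:main}
  (1-c)\prod_{j=-n}^{n}W(\beta_j).
\end{equation}

Take $n=0$ and sum \eqref{eq:main} over $\beta_0$. If $v$ is always the root of
$\beta_0$, the sum is $\P[0\in B]=1-c>0$. If $v$ ranges over all vertices, the
sum is $1$. Hence
\[
  \sum_\beta W(\beta)=1,\qquad \sum_\beta|\beta|\,W(\beta)=\frac1{1-c}.
\]
Since $\sum_{u\in\tau}(d(u)-1)=-1$, we have
$p(\tau)/c=\prod_{u\in\tau}\tilde\pi(d(u))=\P[GW(\tilde\pi)=\tau]$, and these
numbers add up to $1$ by \eqref{eq:c}. So \eqref{eq:W} shows that \eqref{eq:kh}
has total mass $1$ and that $W$ is the law of $\mathbf b$.

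Now \eqref{eq:main} equals $\prod_j\P[\mathbf b_j=\beta_j]/\E|\mathbf b_0|$,
which is the probability of the same bushes and the same root under
\eqref{eq:sigma}. In both trees, the root of each bush is the smallest child of
the root of the next one. Hence $[T,0]$ has law $\sigma$. For the last
assertion, let $v$ be the root of $\beta_0$ and divide \eqref{eq:main} by
$1-c$.
\end{proof}

\section{Record representable Eternal Family Trees}\label{sec:rep}

An ordered Family Tree has a \emph{unique succession line} if any two vertices
have only finitely many vertices between them in depth-first order. This holds
whenever all descendant trees are finite, and so for every tree of class $\II$.

\begin{theorem}\label{thm:rep}
A unimodular ordered eternal Family Tree $[\mathbf T,\mathbf o]$ with a unique
succession line is the record graph, rooted at $0$, of a stationary sequence
with values in $\{-1,0,1,\dots\}$.
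\end{theorem}

\begin{proof}
There is no last vertex, since every vertex has a parent. If there is a first
vertex, let every vertex send unit mass to it. By unimodularity,
$\P[\text{a first vertex exists}]=\infty\cdot\P[\mathbf o\text{ is first}]$, so
both sides vanish. The vertices can thus be listed in increasing order as
$(u_n)_{n\in\Z}$, with $u_0=\mathbf o$. Sending mass $f([\mathbf T,u_{n+1}])$
from $u_n$ to $u_{n+1}$ gives $\E f([\mathbf T,u_1])=\E f([\mathbf T,u_0])$ for
all measurable $f\ge0$. So the letters $\xi_n=d(u_n)$ form a stationary
sequence.

Let $u_i$ be the parent of $u_a$. The vertices strictly between them form the
descendant trees $\tau_1,\dots,\tau_k$ of the larger siblings of $u_a$, and
these trees are finite. Since $\xi_i\ge k+1$, a word $\omega(\tau,h)$ occupies
$(a,i]$. By Lemma~\ref{lem:word}(b), $R(a)=i$ for the sequence
$X_n=\xi_{n+1}-1$. Hence $n\mapsto u_n$ is an isomorphism from its record graph
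to $\mathbf T$.
\end{proof}

\end{document}
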